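\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the nonintegrability of the two-body problem in constant curvature spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shchepetilov's theorem that the complexified reduced two-body problem on $\mathbf{S}^2$ and $\mathbf{H}^2$, with the Newton or the oscillator potential, has no additional meromorphic first integral. One argument, based on Liouville's theorem, covers all four cases. It needs neither differential Galois theory nor computer calculations, and it applies without change to a wide class of rational potentials.
\end{abstract}

\section{Introduction}

The Kepler problem and the harmonic oscillator have classical analogues on the sphere $\mathbf{S}^2$ and the hyperbolic plane $\mathbf{H}^2$; see \cite{DZ} for the history. With a fixed attracting centre they are integrable. When both bodies move, the motion of a centre of mass cannot be split off, and reduction by isometries leaves a Hamiltonian system with two degrees of freedom \cite{Sh98}.

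Meromorphic nonintegrability was first obtained for the restricted problem, by Ziglin \cite{Zi01,Zi03} and by Maciejewski and Przybylska \cite{MP}. Shchepetilov proved it for arbitrary masses with the Newton and the oscillator potentials \cite{Sh06}, and then with two further potentials \cite{ShII}. Chaotic real motions on the sphere are studied in \cite{BMB,Bo}.

The proof in \cite{Sh06} is the only earlier proof of that theorem known to us. It rests on the Morales--Ramis theory \cite{Mo}. For each space and each potential, the variational equations along a collinear motion are transformed into a scalar equation with rational coefficients. Its differential Galois group is then examined by means of the classification of algebraic subgroups of $\SL_2(\mathbb{C})$ and the Kovacic algorithm \cite{Ko}. Both the coefficients and the final nonvanishing checks come from computer algebra.

Here we keep the variational equations on the Riemann surface where they arise. If there were an additional integral, then by Ziglin's monodromy criterion \cite{Zi82} the monodromy would permute two solutions up to constant factors. We show that the product of their second components is bounded, hence constant. One look at the equations at a suitable point shows that the constant is zero, which is impossible. The only calculations needed are the traces and determinants of two $2\times2$ matrices.

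The particular solutions, the variational equations and the idea of making a local exponent nonresonant by a choice of energy are taken from \cite{Sh06}. The study of the product of two solutions is a standard device \cite{Ko,SU}, also used in \cite{Sh06}. Our contribution is the boundedness and evaluation argument that replaces the case analysis. Ziglin's criterion is proved in the appendix, so that everything rests on textbook complex analysis.

\section{Reduced two-body problems}\label{Red}

We take the reduced systems from \cite{Sh06}. Let $m_1,m_2$ be the masses, $m=m_1m_2/(m_1+m_2)$ and $\mu=m/m_1$. Let $\theta$ be the distance between the bodies divided by the curvature radius $R$. We multiply the Hamiltonian function by $m_1R^2$, absorb this factor into the potential, and drop an additive constant.

An \emph{additional meromorphic first integral} for a Hamiltonian function $h$ is a meromorphic function $F$ with $\{F,h\}=0$ and $dF\wedge dh\not\equiv0$.

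\subsection{The reduced problem on the sphere $\mathbf{S}^2$}

The phase variables are $r=\tan(\theta/2)$, its conjugate momentum $p_r$, and $p_0,p_1,p_2$ with $p_0^2+p_1^2+p_2^2=\gamma^2$. Put $p_\theta=(1+r^2)p_r/2$. The Hamiltonian function is
\begin{equation}\label{hs}
h_s=\frac1{2\mu}\left(p_\theta^2+\frac{p_2^2}{\sin^2\theta}\right)+p_\theta p_0-p_2^2+p_1p_2\cot\theta+V(r).
\end{equation}
Functions evolve by $\dot f=\{f,h_s\}$, and the nonzero brackets are
\begin{equation}\label{br}
\{\theta,p_\theta\}=1,\quad\{p_0,p_1\}=-p_2,\quad\{p_1,p_2\}=-p_0,\quad\{p_2,p_0\}=-p_1.
\end{equation}
In the complexified system $r,p_r,p_0,p_1,p_2$ are complex. We keep $\theta$ as a local coordinate, with
\begin{equation}\label{trig}
\sin\theta=\frac{2r}{1+r^2},\quad\cos\theta=\frac{1-r^2}{1+r^2},\quad d\theta=\frac{2\,dr}{1+r^2},\quad\frac{d\theta}{\sin\theta}=\frac{dr}{r}.
\end{equation}
The Newton and the oscillator potentials are
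\begin{equation}\label{potS}
V_N=-\alpha\cot\theta=-\alpha\frac{1-r^2}{2r},\qquad V_o=\frac\beta2\tan^2\theta=\frac{2\beta r^2}{(1-r^2)^2},\qquad\alpha,\beta\ne0.
\end{equation}

\begin{theorem}\label{ThS}
Let $\mu,\gamma\in\mathbb{C}$, $\mu\ne0,1$, $\gamma\ne0$, and let $V\in\mathbb{C}(r)$ be nonconstant and finite at $r=\pm i$. Then the complexified system with Hamiltonian function \eqref{hs} has no additional meromorphic first integral. In particular, this holds for the potentials \eqref{potS}.
\end{theorem}

\subsection{The reduced problem on the hyperbolic plane $\mathbf{H}^2$}

Now $r=\tanh(\theta/2)$, $p_\theta=(1-r^2)p_r/2$ and $p_0^2+p_1^2-p_2^2=\gamma$. The brackets are those of \eqref{br}, except that $\{p_0,p_1\}=p_2$. The Hamiltonian function is
\begin{equation}\label{hh}
h_h=\frac1{2\mu}\left(p_\theta^2+\frac{p_2^2}{\sinh^2\theta}\right)+p_\theta p_0+p_2^2+p_1p_2\coth\theta+V(r),
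\end{equation}
and the two potentials are
\begin{equation}\label{potH}
V_N=-\alpha\coth\theta=-\alpha\frac{1+r^2}{2r},\qquad V_o=\frac\beta2\tanh^2\theta=\frac{2\beta r^2}{(1+r^2)^2},\qquad\alpha,\beta\ne0.
\end{equation}

\begin{theorem}\label{ThH}
Let $\mu,\gamma\in\mathbb{C}$, $\mu\ne0,1$, $\gamma\ne0$, and let $V\in\mathbb{C}(r)$ be nonconstant and finite at $r=\pm1$. Then the complexified system with Hamiltonian function \eqref{hh} has no additional meromorphic first integral. In particular, this holds for the potentials \eqref{potH}.
\end{theorem}

The condition $\mu\ne0,1$ means $m\ne0$, $m\ne m_1$. Thus these statements contain theorems 2.1 and 2.2 of \cite{Sh06}.

\section{The result of the Ziglin theory}

Consider a holomorphic Hamiltonian system with two degrees of freedom, and a complex phase curve $\Gamma$ that is not an equilibrium. Linearize the system along $\Gamma$ inside the energy level and factor out the direction tangent to $\Gamma$. The resulting linear system of rank two is called the \emph{normal variational equations}. Continuation of its solutions along loops in $\Gamma$ with a fixed base point defines the \emph{monodromy group} $G\subset\SL_2(\mathbb{C})$. An element of $G$ is \emph{nonresonant} if its eigenvalues are not roots of unity.

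\begin{theorem}[Ziglin \cite{Zi82}]\label{ThZ}
Suppose that there is an additional meromorphic first integral in a connected neighbourhood of $\Gamma$, and that $g\in G$ is nonresonant. Then every element of $G$ either preserves or interchanges the two eigenlines of $g$.
\end{theorem}

\section{Particular solutions and variational equations}\label{Part}

In this section the hypotheses of theorem \ref{ThS} are in force. Let $\Sigma$ be the finite set consisting of $0,\infty,\pm i$ and the poles of $V$. We work in the open part $r\notin\Sigma$ of the phase space, to which any meromorphic integral restricts.

\subsection{The phase curve}

From \eqref{hs} and \eqref{br},
\begin{equation}\label{exact}
\begin{aligned}
\dot p_1&=-p_0\cot\theta\;p_1+\Bigl(2p_0+p_\theta-\frac{p_0}{\mu\sin^2\theta}\Bigr)p_2,\\
\dot p_2&=-p_\theta\,p_1+p_0\cot\theta\;p_2.
\end{aligned}
\end{equation}
Hence the surface $p_1=p_2=0$, $p_0=\gamma$ is invariant; on it the bodies move along one geodesic. There $w:=\dot\theta=\gamma+p_\theta/\mu$ satisfies $\mu\dot w=-dV/d\theta$, so the motion follows the curves
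\begin{equation}\label{Gamma}
\Gamma:\qquad\frac{\mu w^2}2+V(r)=\varepsilon,\qquad r\notin\Sigma.
\end{equation}
Fix $\varepsilon\in\mathbb{C}$ with the following two properties.
\begin{itemize}
\item[(A)] The function $V$ takes neither of the values $\varepsilon$ and $\varepsilon-\mu\gamma^2/2$ at a critical point or at a point of $\Sigma\cup\{1,-1\}$.
\item[(B)] The number $\mu+(1-\mu)\gamma/w$ is not rational for any root $w$ of the two equations $\mu w^2/2+V(\pm i)=\varepsilon$.
\end{itemize}
Such an $\varepsilon$ exists. Indeed, (A) excludes finitely many values, and since $(1-\mu)\gamma\ne0$, (B) excludes countably many.

The nonconstant rational function $\varepsilon-V$ has a zero, and by (A) all its zeros are simple and lie outside $\Sigma$. Therefore $\Gamma$ is smooth, connected and free of equilibria, so it is a single phase curve. It is obtained from the compact Riemann surface $\overline\Gamma$ of the two-valued function $w(r)$ by removing the finitely many points over $\Sigma$. We call these points \emph{punctures}. By (A), $w$ does not vanish at a puncture, though it may have a pole there.

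\subsection{Solutions near the punctures}

Near $\Gamma$ we have $p_0=\gamma+O(|p_1|^2+|p_2|^2)$, so $h_s$ has no terms linear in $p_1,p_2$. Thus $p_1,p_2$ are normal coordinates to $\Gamma$ in its energy level, and the normal variational equations are \eqref{exact} with $p_0=\gamma$:
\begin{equation}\label{NVE}
\begin{aligned}
\dot p_1&=-\gamma\cot\theta\;p_1+\Bigl(2\gamma+p_\theta-\frac{\gamma}{\mu\sin^2\theta}\Bigr)p_2,\\
\dot p_2&=-p_\theta\,p_1+\gamma\cot\theta\;p_2.
\end{aligned}
\end{equation}

\begin{lemma}\label{Local}
Let $x$ be a puncture and $\tau$ a local parameter on $\overline\Gamma$ vanishing at $x$.
\begin{enumerate}
\item If $r(x)=\pm i$, then \eqref{NVE} has a basis of solutions $\tau^{\lambda}\varphi_1(\tau)$, $\tau^{-\lambda}\varphi_2(\tau)$, where $\lambda\notin\mathbb{Q}$ and the vector functions $\varphi_1,\varphi_2$ are holomorphic at $0$.
\item Otherwise, the component $p_2$ of every solution of \eqref{NVE} is bounded as $\tau\to0$ in any sector.
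\end{enumerate}
\end{lemma}

\begin{proof}
The functions $s=\gamma/w$ and $b=p_\theta/w=\mu(1-s)$ are holomorphic at $x$. Dividing \eqref{NVE} by $w$ gives
\[
\frac{d}{d\theta}\binom{p_1}{p_2}=A\binom{p_1}{p_2},\qquad
A=\begin{pmatrix}-s\cot\theta&2s+b-\dfrac{s}{\mu\sin^2\theta}\\[2mm]-b&s\cot\theta\end{pmatrix}.
\]
We use \eqref{trig} and the standard form \eqref{Frob} of solutions at a simple pole. The claims do not depend on the choice of $\tau$.

Let $r(x)=\pm i$. Since $w(x)$ is finite and nonzero, we can take $\tau=r\mp i$. Then $d\theta$ has a simple pole with residue $\mp i$. The matrix $A$ is holomorphic at $x$, where $\cot^2\theta=-1$ and $1/\sin^2\theta=0$. So $A(x)$ has trace $0$ and determinant
\[
s^2+b(2s+b)=(s+b)^2.
\]
The residue matrix $\mp iA(x)$ therefore has eigenvalues $\lambda$ and $-\lambda$, where $\lambda=(s+b)(x)=\mu+(1-\mu)\gamma/w(x)$. By (B), $\lambda\notin\mathbb{Q}$. Hence no logarithm occurs in \eqref{Frob}, which proves the first claim.

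Let $r(x)=0$ or $\infty$. At $x$ we have $\sin\theta=0$ and $\cos\theta=\sigma$, with $\sigma=1$ or $-1$ respectively. Choose $\tau$ so that $r=\tau^{\sigma n}$, where $n\in\{1,2\}$. For $q=p_1\sin\theta$ the system becomes
\[
\tau\frac{d}{d\tau}\binom{q}{p_2}=\sigma nB\binom{q}{p_2},\qquad
B=\begin{pmatrix}(1-s)\cos\theta&(2s+b)\sin^2\theta-s/\mu\\-b&s\cos\theta\end{pmatrix}.
\]
The matrix $B$ is holomorphic at $x$, and $B(x)$ has trace $\sigma$ and determinant
\[
s(1-s)-bs/\mu=0.
\]
So the residue matrix $\sigma nB(x)$ has eigenvalues $n$ and $0$. By \eqref{Frob}, every solution $(q,p_2)$ is a combination of $1$ and $\tau^n\log\tau$ with holomorphic coefficients, and is bounded in sectors.

At the remaining punctures both $A$ and $d\theta$ are holomorphic, and hence so are all solutions.
\end{proof}

\section{Proof of nonintegrability}

\begin{lemma}\label{Main}
No pair of distinct lines in the solution space of \eqref{NVE} is permuted by the monodromy group $G$.
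\end{lemma}

\begin{proof}
Suppose that $G$ permutes the lines spanned by independent solutions $Y_1,Y_2$. Let $u_1,u_2$ be the $p_2$-components of these solutions. System \eqref{NVE} is traceless, so in the basis $Y_1,Y_2$ each element of $G$ has one of the forms
\[
\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix},\qquad\begin{pmatrix}0&c\\-c^{-1}&0\end{pmatrix}.
\]
It multiplies $u_1u_2$ by $\pm1$. Hence $f=(u_1u_2)^2$ is a single-valued holomorphic function on $\Gamma$.

\emph{The function $f$ is constant.} At a puncture over $\pm i$, the square of the local monodromy preserves each of the two lines, and its eigenvalues $e^{\pm4\pi i\lambda}$ are distinct. So, up to order and constant factors, $Y_1,Y_2$ are the solutions $\tau^\lambda\varphi_1$, $\tau^{-\lambda}\varphi_2$ of lemma \ref{Local}. The powers of $\tau$ cancel in $u_1u_2$, and $f$ is bounded near this puncture. Near the other punctures $f$ is bounded by the second part of the same lemma. Thus $f$ extends holomorphically to the compact connected surface $\overline\Gamma$, and is constant by Liouville's theorem. Each branch of $u_1u_2$ is then constant too.

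\emph{The constant is zero.} Choose $r_0$ with $V(r_0)=\varepsilon-\mu\gamma^2/2$. By (A), $r_0\notin\Sigma\cup\{1,-1\}$. So $(r,w)=(r_0,\gamma)$ is a point of $\Gamma$ at which $p_\theta=0$ and $\cot\theta\ne0$. At this point the second equation of \eqref{NVE} reads $\dot u_j=\gamma\cot\theta\;u_j$, whence
\[
0=\frac{d}{dt}(u_1u_2)=2\gamma\cot\theta\;u_1u_2.
\]
As $\gamma\ne0$, the constant $u_1u_2$ is zero.

It follows that $p_2\equiv0$ for one of the solutions $Y_j$. The second equation of \eqref{NVE} then gives $p_\theta p_1\equiv0$. Since $V$ is nonconstant, $p_\theta\not\equiv0$ on $\Gamma$. So $p_1\equiv0$ and $Y_j=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorems \ref{ThS} and \ref{ThH}]
By lemma \ref{Local}, a loop around a puncture over $r=i$ gives an element of $G$ with eigenvalues $e^{\pm2\pi i\lambda}$, $\lambda\notin\mathbb{Q}$. It is nonresonant. If there were an additional meromorphic first integral, then by theorem \ref{ThZ} the group $G$ would permute the two eigenlines of this element. This contradicts lemma \ref{Main} and proves theorem \ref{ThS}.

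In the hyperbolic case make the linear change of variables
\[
(\tilde r,\tilde p_r,\tilde p_0,\tilde p_1,\tilde p_2)=(ir,-ip_r,-ip_0,-ip_1,p_2),
\]
which corresponds to $\tilde\theta=i\theta$, $\tilde p_\theta=-ip_\theta$. The new variables have the brackets \eqref{br} and satisfy $\tilde p_0^2+\tilde p_1^2+\tilde p_2^2=-\gamma\ne0$. Since $\sin\tilde\theta=i\sinh\theta$ and $\cot\tilde\theta=-i\coth\theta$, the function $-h_h$ takes the form \eqref{hs} with the potential $-V(-i\tilde r)$. This potential is rational, nonconstant and finite at $\tilde r=\pm i$. So theorem \ref{ThH} follows from theorem \ref{ThS}.
\end{proof}

\section{Conclusion}

The proof excludes an additional meromorphic integral even in a connected neighbourhood of the curve \eqref{Gamma}, for all but countably many $\varepsilon$. As in \cite{Sh06}, the statement concerns the complexified system and does not address integrals defined only for real values of the variables.

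Because the variational equations were never reduced to an equation with rational coefficients, the special form of the potentials played no role. Theorems \ref{ThS} and \ref{ThH} therefore also cover the potentials $\tan\theta$, $1/\sin\theta$, $\tanh\theta$ and $1/\sinh\theta$ of \cite{ShII}. They also provide a general class of potentials with no integrable member, as asked for at the end of \cite{Sh06}.

\appendix
\section{Appendix}

Here we collect the two classical facts used above.

\medskip\noindent\textbf{Solutions at a simple pole} (see \cite[chapter 4]{CL}). Let $C(\tau)$ be a $2\times2$ matrix holomorphic at $0$. Let $\rho_1,\rho_2$ be the eigenvalues of $C(0)$, with $\operatorname{Re}\rho_1\geqslant\operatorname{Re}\rho_2$. Then the system $\tau\,dY/d\tau=C(\tau)Y$ has a basis of solutions
\begin{equation}\label{Frob}
Y_1=\tau^{\rho_1}\varphi_1(\tau),\qquad Y_2=\tau^{\rho_2}\varphi_2(\tau)+cY_1\log\tau,
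\end{equation}
where $\varphi_1,\varphi_2$ are holomorphic at $0$, and the constant $c$ is zero if $\rho_1-\rho_2\notin\mathbb{Z}$.

\medskip\noindent\textbf{Proof of theorem \ref{ThZ}.} This is a version of Ziglin's argument with lowest-order terms. Take a three-dimensional transversal to $\Gamma$ at the base point, with coordinates $(\eta,\xi_1,\xi_2)$ centred there, where $\eta=h-h|_\Gamma$. Following nearby solutions along a loop in $\Gamma$ gives a germ of a biholomorphic return map of the transversal. It preserves $\eta$ and the integral $F$. The linear part of its restriction to $\eta=0$ is the monodromy of the loop.

Expand $F=\sum_{k\geqslant k_0}F_k(\xi)\eta^k$, with meromorphic germs $F_k$. Since $dF\wedge dh\not\equiv0$, there is a first nonconstant coefficient $F_n$. It is the restriction to $\eta=0$ of the invariant germ $\eta^{-n}\bigl(F-\sum_{k<n}F_k\eta^k\bigr)$, so it is invariant under all return maps.

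Write $F_n$ as a quotient of holomorphic germs, and let $\Phi$ be the quotient of their lowest-order homogeneous parts. If $\Phi$ is a constant $c$, replace $F_n$ by $F_n-c$; the new $\Phi$ has positive degree. In either case we get a nonconstant homogeneous rational function $\Phi(\xi)$. Comparison of lowest-order terms shows that it is invariant under $G$.

The zeros and poles of $\Phi$ form a finite set of lines, which $G$ permutes. Choose linear coordinates in which $g=\operatorname{diag}(\nu,\nu^{-1})$. As $\nu$ is not a root of unity, the coordinate axes are the only lines with finite orbits under $g$. So $\Phi$ is a multiple of $\xi_1^j\xi_2^l$ with integers $j,l$. Invariance under $g$ gives $j=l$, and $j\ne0$ because $\Phi$ is nonconstant. The set of lines permuted by $G$ thus consists exactly of the two eigenlines of $g$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{DZ} P.~Dombrowski, J.~Zitterbarth, On the planetary motion in the 3-dim.\ standard spaces $M^3_\kappa$ of constant curvature $\kappa\in\mathbb{R}$, Demonstratio Math. 24 (1991), 375--458.

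\bibitem{Sh98} A.V.~Shchepetilov, Reduction of the two-body problem with central interaction on simply connected spaces of constant sectional curvature, J. Phys. A: Math. Gen. 31 (1998), 6279--6291.

\bibitem{Zi01} S.L.~Ziglin, On the nonintegrability of the restricted two-body problem on a sphere, Dokl. Phys. 46 (2001), 570--571.

\bibitem{Zi03} S.L.~Ziglin, Nonintegrability of a restricted two-body problem for an elastic-interaction potential on a sphere, Dokl. Phys. 48 (2003), 353--354.

\bibitem{MP} A.J.~Maciejewski, M.~Przybylska, Non-integrability of restricted two body problems in constant curvature spaces, Regul. Chaotic Dyn. 8 (2003), 413--430.

\bibitem{Sh06} A.V.~Shchepetilov, Nonintegrability of the two-body problem in constant curvature spaces, J. Phys. A: Math. Gen. 39 (2006), 5787--5806; arXiv:math/0601382.

\bibitem{ShII} A.V.~Shchepetilov, Nonintegrability of the two-body problem in constant curvature spaces II, arXiv:math/0611373.

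\bibitem{BMB} A.V.~Borisov, I.S.~Mamaev, I.A.~Bizyaev, The spatial problem of 2 bodies on a sphere. Reduction and stochasticity, Regul. Chaotic Dyn. 21 (2016), 556--580.

\bibitem{Bo} S.~Bolotin, Chaotic dynamics for the two-body problem on a sphere, Chaos 35 (2025), 083134.

\bibitem{Mo} J.J.~Morales Ruiz, Differential Galois theory and non-integrability of Hamiltonian systems, Birkh\"auser, Basel, 1999.

\bibitem{Ko} J.J.~Kovacic, An algorithm for solving second order linear homogeneous differential equations, J. Symbolic Comput. 2 (1986), 3--43.

\bibitem{Zi82} S.L.~Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, Funct. Anal. Appl. 16 (1982), 181--189.

\bibitem{SU} M.F.~Singer, F.~Ulmer, Galois groups of second and third order linear differential equations, J. Symbolic Comput. 16 (1993), 9--36.

\bibitem{CL} E.A.~Coddington, N.~Levinson, Theory of ordinary differential equations, McGraw-Hill, New York, 1955.

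\end{thebibliography}

\end{document}
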